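\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\td}{\tilde}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{\textit{Step #1:}} \textit{#2}}

\begin{document}

\title[Inhomogeneous rough fluxes]{Degenerate parabolic-hyperbolic equations with spatially inhomogeneous rough fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that non-isotropic degenerate parabolic-hyperbolic equations are pathwise well posed when both the diffusion and the rough flux depend on the space variable. We then determine what becomes of the $BV$ bound and the H\"older stability estimate of the homogeneous theory. Solutions depend on the driving rough path with a logarithmic modulus of continuity and, in general, with no H\"older modulus. There is a smooth flux in three dimensions for which $BV$ is preserved if and only if the path has bounded variation. For Brownian noise and smooth coefficients, nevertheless, each fixed $BV$ datum yields a solution whose total variation has moments of all orders, and the Wong--Zakai approximations converge with every order less than $1/4$.
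\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{eq}
\begin{cases}
du+\displaystyle\sum_{k=0}^{M}\dv\big(F^k(x,u)\big)\circ dz^k=\dv\big(A(x,u)Du\big)\,dt\quad\text{in }\TT^N\times(0,T),\\[1mm]
u=u_0\quad\text{on }\TT^N\times\{0\}.
\end{cases}
\end{equation}
Here $z^0(t)=t$, the drift $F^0$ may also depend on $t$, and $z=(z^1,\dots,z^M)$ is a rough signal, for instance a geometric rough path of any H\"older exponent. We assume that the $F^k$ are smooth and that
\begin{equation}\label{F}
V_k(x,\xi):=\big(\partial_\xi F^k,-\dv_xF^k\big)(x,\xi)\ \text{ is bounded, together with all its derivatives.}
\end{equation}

The regularity required of $A$ depends on which constant states are stationary. Fix a closed, possibly empty, set $Z\subset\R$ such that $\dv_xF^k(\cdot,\xi)\equiv0$ for all $k$ and all $\xi\in Z$, and let $w(\xi):=\min(1,\dist(\xi,Z))$. We assume that $A=\sigma\sigma^T$, where $\sigma=(\sigma_1,\dots,\sigma_L)$ is a Borel $N\times L$ matrix field which is $C^2$ in $x$ for every $\xi$, is $C^2$ in $(x,\xi)$ for $\xi\notin Z$, and satisfies
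\begin{equation}\label{A}
w(\xi)^j\,|D_x^i\partial_\xi^j\sigma(x,\xi)|\le C_\sigma\qquad(i+j\le2).
\end{equation}
For $\xi\in Z$ only the bounds with $j=0$ are required. No ellipticity is assumed. If the fluxes do not depend on $x$, one may take $Z=\R$, and $\sigma$ need only be bounded and measurable in $\xi$. If $0\in Z$, then \eqref{A} allows singularities of porous medium and Stefan type at $\xi=0$. Unbounded $\sigma$ are discussed in Corollary \ref{cor:local}.

Problem \eqref{eq} is one of the two general classes of equations in the pathwise theory surveyed by Souganidis \cite{So}. When the coefficients do not depend on $x$, it was solved by Lions, Perthame and Souganidis \cite{LPS13} for $A=0$. Gess and Souganidis \cite{GS17} treated general $A(u)$, building on the deterministic theory of Chen and Perthame \cite{CP}. The construction in \cite{GS17} rests on two estimates, valid for bounded $BV$ data and nearby continuous paths:
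\begin{equation}\label{hom}
\TV(u(t))\le\TV(u_0),\qquad
\|u(t)-\td u(t)\|_1\le\|u_0-\td u_0\|_1+C\|z-\td z\|_\infty^{1/2}.
\end{equation}

Less is known when the flux depends on $x$. For $A=0$, well-posedness was proved in \cite{LPS14,GS15,DGHT}. Fehrman and Gess \cite{FG19} treated the diffusion $\Delta(|u|^{m-1}u)$ when $0\in Z$, for nonnegative data and all $m>0$, and for signed data if $m=1$ or $m>2$. They pointed out that no uniform $BV$ estimate seemed to be available, and they obtained continuity in the path by compactness, without a rate. Isotropic diffusions with Brownian conservative noise were studied by It\^o calculus in \cite{DG,FG24}. For $x$-dependent stochastic forcing, fractional $BV$ bounds are proved in \cite{CDK,CPa}. To our knowledge, there has been no pathwise theory for \eqref{eq} with degenerate non-isotropic diffusion, and it has not been known whether either estimate in \eqref{hom} has an inhomogeneous counterpart.

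The first result of this paper is that \eqref{eq} is well posed under \eqref{F} and \eqref{A}, with an explicit logarithmic modulus of continuity in the path and in space. As a special case we obtain sign-changing bounded solutions of the porous medium equation in the range $1<m\le2$, which is not covered by \cite{FG19}.

The second result is that both estimates in \eqref{hom} fail pathwise, already for $A=0$. For $N\ge3$ we construct one smooth flux such that \emph{every} continuous path of unbounded variation takes some $BV$ datum out of $BV$. For $N\ge5$ we show that a power of the logarithm is the true modulus of continuity on bounded sets of $\alpha$-H\"older paths, however close $\alpha$ is to $1$.

The third result is that, for Brownian noise and $\sigma\in C_b^2$, versions of both estimates hold once the datum is fixed in advance. Thus every $BV$ datum stays in $BV$ almost surely, although almost surely some $BV$ datum does not.

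We do not treat fast diffusion, we do not identify the best power of the logarithm, and we do not know whether the restrictions on the dimension in the two counterexamples are necessary.

\subsection*{Organization of the paper}
Section \ref{sec:main} contains the definition of solutions and the statements. Stability and existence are proved in Sections \ref{sec:stab} and \ref{sec:ex}. Section \ref{sec:BM} deals with Brownian noise and Section \ref{sec:counter} with the counterexamples. A lemma from ergodic theory is proved in the Appendix.

\subsection*{Notation}
Points of $\Omega:=\TT^N\times\R$ are written $X=(x,\xi)$, and $e$ is the unit vector in the $\xi$-direction. The subscript $v$ denotes the last, or vertical, component of a vector. A vector is horizontal if this component vanishes. Maps of $\Omega$ are identified with their lifts to $\R^{N+1}$. In an integral against a kernel $k(X-\td X)$, one variable ranges over $\Omega$ and the other over $\R^{N+1}$, functions and measures being extended periodically.

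We write $p_\ve(x)=c_N\ve(\ve^2+|x|^2)^{-(N+1)/2}$ for the Poisson kernel and $P_\ve$ for convolution in $x$ with $p_\ve$, so that $P_\ve^2=P_{2\ve}$. A standard mollifier on $\R$, supported in $[-\delta,\delta]$, is denoted by $\varrho_\delta$. The total variation is $\TV$, and $\omega(u,\ve):=\sup_{|y|\le\ve}\|u(\cdot+y)-u\|_1$. The triangle inequality gives
\begin{equation}\label{avg}
\omega(u,\ve)\le C\ve^{-N}\int_{|y|\le2\ve}\|u(\cdot+y)-u\|_1\,dy .
\end{equation}

\section{The main results}\label{sec:main}

\subsection*{Pathwise entropy solutions}
If $z$, $\sigma$ and $u$ are smooth, then $g(x,\xi,t):=\one_{\{\xi<u(x,t)\}}$ satisfies
\begin{equation}\label{kin}
\partial_tg+\sum_k\dot z^k\,V_k\cdot D_Xg=\dv_x(AD_xg)+\partial_\xi\big(|\sigma^TDu|^2\delta(\xi-u)\big).
\end{equation}
Let $\phi_{s,t}(X)$, for $s,t\in[0,T]$, be the position at time $t$ of the solution of $\dot X=\sum_k\dot z^kV_k(X)$ which passes through $X$ at time $s$. The $V_k$ are divergence free, so $\phi_{s,t}$ preserves Lebesgue measure. It also preserves $\TT^N\times\{\xi\}$ for each $\xi\in Z$. Set
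\[
\dist(z,\td z):=\sup_{s,t}\|\phi_{s,t}-\td\phi_{s,t}\|_{C^3},\qquad
\tau_z(h):=\sup_{|t-s|\le h}\|\phi_{s,t}-\id\|_{C^3}.
\]
By a \emph{signal} $z$ we mean a flow which is a limit, in this distance, of flows of smooth paths. It has the two invariance properties above, and $\tau_z(h)\to0$ as $h\to0$.

We use two standard facts. First, every geometric $\alpha$-H\"older rough path, $0<\alpha\le1$, defines a signal. On bounded sets of such paths,
\begin{equation}\label{rp}
\tau_z(h)\le Ch^\alpha,\qquad\dist(z,\td z)\le Cd_\alpha(z,\td z),
\end{equation}
where $d_\alpha$ is the inhomogeneous rough path distance; see \cite[Chapters 10--12]{FV}. Second, if $M=1$, every continuous path defines a signal, continuously with respect to uniform convergence. This follows by conjugating with the flow of $V_1$, as in \cite{Su}.

The next definition is that of \cite{GS17}, adapted to $x$-dependent coefficients. Let $\nu_t$ be the image of Lebesgue measure on $\TT^N$ under $x\mapsto(x,u(x,t))$.

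\begin{defn}\label{def}
A function $u\in C([0,T];L^1(\TT^N))$ with $u(0)=u_0$ is a pathwise entropy solution of \eqref{eq} if there are $G\in L^2(\TT^N\times(0,T);\R^L)$ and a finite nonnegative measure $m$ on $\Omega\times(0,T)$ with the following properties.

(i) For a.e.\ $t$, all $l$ and all $\psi\in C_c^1(\Omega)$,
\begin{equation}\label{chain}
\int g\,\dv_x(\psi\sigma_l)\,dX=-\int\psi\,G_l\,d\nu_t .
\end{equation}

(ii) Let $q:=m+|G|^2\nu_t\,dt$. For all $\vp\in C_c^2(\Omega)$, the functions $\vp_t:=\vp\circ\phi_{t,0}$ satisfy, in $\mathcal D'(0,T)$,
\begin{equation}\label{sol}
\frac d{dt}\int g\,\vp_t\,dX=\int g\,\dv_x(AD_x\vp_t)\,dX-\int_\Omega\partial_\xi\vp_t\,dq .
\end{equation}
\end{defn}

By the flow property, $\phi_{t,0}$ may be replaced in (ii) by $\phi_{t,r}$ for any fixed $r$.

The chain rule \eqref{chain} extends to all bounded Borel $\psi$ with bounded support which are $C^1$ in $x$ with $D_x\psi$ bounded. Indeed, for $\psi=\psi_1(x)\psi_2(\xi)$ both sides are integrals of $\psi_2$ against Radon measures, so $\psi_2$ may be taken Borel. The general case follows by taking Fej\'er sums in $x$.

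\subsection*{Well-posedness}
The constant $\tau_0\in(0,1/2]$ below is fixed in Lemma \ref{lem:short}.

\begin{thm}\label{thm:stab}
Assume \eqref{F} and \eqref{A}, and let $u,\td u$ be pathwise entropy solutions with signals $z,\td z$. Let $n\ge2$ and $y\in\R^N$ satisfy
\[
\tau:=\tau_z(T/n)+\tau_{\td z}(T/n)\le\tau_0,\qquad\dist(z,\td z)+|y|\le n^{-7n}.
\]
Then
\begin{equation}\label{stab}
\sup_{t\le T}\|u(\cdot+y,t)-\td u(t)\|_1\le C\Big(\|u_0-\td u_0\|_1+\omega(u_0,1/n)+\tau+\frac1n\Big).
\end{equation}
The constant depends only on $N,L,T,C_\sigma$ and on bounds for the $C([0,T];L^1)$ norms of $u,\td u$ and the masses of $q,\td q$. In particular, pathwise entropy solutions are unique.
\end{thm}

\begin{thm}\label{thm:ex}
Assume \eqref{F} and \eqref{A}. For every signal $z$ and every $u_0\in L^2(\TT^N)$ there is a pathwise entropy solution. It conserves mass, and
\begin{equation}\label{energy}
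\sup_{t\le T}\|u(t)\|_2^2+q(\Omega\times(0,T))\le C(1+\|u_0\|_2^2),
\end{equation}
where $C$ depends on $z$ only through an integer $n_0$ with $\tau_z(T/n_0)\le\tau_0/2$. Solutions with the same signal satisfy $\|(u(t)-\td u(t))_+\|_1\le\|(u_0-\td u_0)_+\|_1$.
\end{thm}

Consider bounded sets of geometric $\alpha$-H\"older rough paths and of data in $BV\cap L^2$, and let $\delta:=d_\alpha(z,\td z)+|y|\le1/2$. Taking $n\sim|\log\delta|/\log|\log\delta|$ for small $\delta$, we obtain from \eqref{rp}, \eqref{stab} and \eqref{energy} that, for every $\gamma<\alpha$,
\begin{equation}\label{log}
\sup_{t\le T}\|u(\cdot+y,t)-\td u(t)\|_1\le C\|u_0-\td u_0\|_1+C|\log\delta|^{-\gamma}.
\end{equation}

\begin{cor}\label{cor:local}
Assume \eqref{F}, and assume \eqref{A} only locally in $\xi$. Then bounded pathwise entropy solutions are unique. A bounded solution exists for $u_0\in L^\infty$ if either $u_0$ takes values between two points of $Z$, or \eqref{A} holds with right hand side $C_\sigma(1+|\xi|)^{1/2}$.
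\end{cor}

The last case includes the diffusion $\Delta(|u|^{m-1}u)$ for $1<m\le2$ when $0\in Z$, with no sign condition on $u_0$.

\subsection*{Brownian noise}
Let $\beta$ be a standard Brownian motion in $\R^M$ with its Stratonovich lift. For $h=2^{-n}T$, let $\beta^h$ be its piecewise linear interpolation with step $h$.

\begin{thm}\label{thm:BM}
Assume \eqref{F}, and \eqref{A} with $Z=\emptyset$. Let $u_0\in(BV\cap L^2)(\TT^N)$ be deterministic, and let $u$ and $u^h$ be the solutions driven by $\beta$ and $\beta^h$. Then, for every $p\in[1,\infty)$,
\begin{equation}\label{BV}
\E\sup_{t\le T}\TV(u(t))^p\le C_p\big(1+\TV(u_0)\big)^p .
\end{equation}
Moreover, for every $\gamma<1/4$, almost surely
\begin{equation}\label{WZ}
\sup_{t\le T}\|u(t)-u^h(t)\|_1=O(h^\gamma)\quad\text{as }h\to0.
\end{equation}
\end{thm}

The range $\gamma<1/4$ is the one that \eqref{hom} gives in the homogeneous case.

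\subsection*{The failure of the pathwise estimates}

\begin{thm}\label{thm:noBV}
Let $N\ge3$, $M=1$ and $A=0$. There are fluxes $F^0,F^1$ satisfying \eqref{F} such that, for every $z\in C([0,T];\R)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $u(T)\in BV$ for every $u_0\in BV\cap L^\infty$;
\item[(b)] $z$ has bounded variation on $[0,T]$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:noHolder}
Let $N\ge5$, $M=5$, $A=0$ and $F^0=0$. There are fluxes satisfying \eqref{F} with the following property. For every $\alpha\in(1/2,1)$ there are data $u_0^j$ bounded in $BV\cap L^\infty$, nonzero vectors $y_j\to0$, and Lipschitz paths $z^j,\td z^j$ bounded in $C^\alpha$ with $\|z^j-\td z^j\|_{W^{1,\infty}}\le C|y_j|$, such that the two solutions with datum $u_0^j$ satisfy
\[
\td u^j(T)=u^j(\cdot+y_j,T),\qquad\|u^j(T)-\td u^j(T)\|_1\ge c\,\big|\log|y_j|\big|^{-6/(1-\alpha)} .
\]
\end{thm}

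Hence the last term in \eqref{log} cannot be replaced by a power of $\delta$, either for perturbations of the path or for translations.

\section{The stability of pathwise entropy solutions}\label{sec:stab}

\subsection*{The main ideas}
As in \cite{LPS13,LPS14,GS15}, we double variables in coordinates which move with the characteristics. As in \cite{GS15,FG19}, we do so on short time intervals, where the error caused by the entropy dissipation is a small multiple of its mass. Two further difficulties have to be overcome.

The first is that the characteristics tilt the planes $\{\xi=\text{const}\}$, whereas the cancellation of the parabolic terms in \cite{CP,CK} needs both solutions to diffuse within the same plane. We subtract from each $\sigma_l$ a vertical vector which makes it horizontal in the new coordinates. The parabolic dissipation absorbs this change, up to a hyperbolic term with a small Lipschitz flux.

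The second is that the coordinates have to be reset after each interval, and no regularity is available to pay for this. We use the functional $\int\gamma(1-\gamma)$, which goes back to Perthame \cite{Pe}, with $\gamma$ a mollification of the mean of the two kinetic functions. It increases under mollification. Therefore a reset costs almost nothing if the scale of mollification is reduced at the same time. These repeated reductions produce the logarithm.

\subsection*{The estimate on a short interval}
Let
\[
k_\ve(X):=c\,\ve^{-N-1}\big(1+|X|^2/\ve^2\big)^{-(N+4)/2},\qquad\int_{\R^{N+1}} k_\ve=1 .
\]

\begin{lem}\label{lem:short}
There are $\tau_0\in(0,1/2]$ and $C$, depending only on $N,L,C_\sigma$, with the following property. Let $u,\td u$ be pathwise entropy solutions, $s<t$ and $0<\ve\le1$. Assume that, for all $r,r'\in[s,t]$,
\[
\|\phi_{r,r'}-\id\|_{C^3},\ \|\td\phi_{r,r'}-\id\|_{C^3}\le\tau\le\tau_0,\qquad\|\phi_{r,r'}-\td\phi_{r,r'}\|_{C^3}\le\Delta\le\ve .
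\]
Let either {\rm(a)} $k(X)=p_{2\ve}(x)\delta(\xi)$, or {\rm(b)} $Z=\emptyset$ and $k=k_\ve$. Then
\[
I(r):=\iint k(X-\td X)\,g(\phi_{t,r}X,r)\big(1-\td g(\td\phi_{t,r}\td X,r)\big)\,dXd\td X
\]
satisfies
\begin{equation}\label{short}
I(t)\le e^{C(t-s)}\Big(I(s)+C\Big(\tau+\frac\Delta\ve\Big)\mu(s,t)\Big),
\end{equation}
where $\mu(s,t):=t-s+(q+\td q)(\Omega\times(s,t))$.
\end{lem}

\begin{proof}
In case (a) we first work with $k=p_{2\ve}(x)\varrho_\delta(\xi)$, where $\delta\le\ve$. In both cases
\begin{equation}\label{kernel}
(\ve+|X|)^j|D_x^jk(X)|\le Ck(X)\qquad(j=1,2).
\end{equation}
No uniform bound on $\partial_\xi k$ will be used. Put $\tau_*:=\tau+\Delta/\ve$.

\step1{The new coordinates.}
Fix $r$, and let $\Phi:=\phi_{r,t}$ and $\Psi:=\Phi^{-1}$. All the flows preserve the levels in $Z$. Hence, for $i\le2$,
\begin{equation}\label{tilt}
|D_x^i(\Phi_v-\xi)|+|D_x^i(\Psi_v-\xi)|\le C\tau w(\xi),\qquad|D_x^i(\Psi_v-\td\Psi_v)|\le C\Delta w(\xi).
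\end{equation}
For $\tau_0$ small, $w(\Psi_v)$ is comparable to $w(\xi)$, and the same holds for convex combinations of $\Psi$ and $\td\Psi$. When $\sigma\circ\Psi$ is differentiated in $x$, or along the segment from $\Psi$ to $\td\Psi$, each $\xi$-derivative of $\sigma$ thus comes with a factor $w$. For $\xi\in Z$ no such derivative occurs. It follows from \eqref{A} that
\begin{equation}\label{sigma}
|D_x^i(\sigma\circ\Psi)|\le C\quad(i\le2),\qquad|D_x^i(\sigma\circ\Psi-\sigma\circ\td\Psi)|\le C\Delta\quad(i\le1).
\end{equation}

For a vector field $W$ let $\Phi_*W:=(D\Phi\,W)\circ\Psi$, and define
\begin{gather*}
a_l^0:=\frac{\sigma_l\cdot D_x\Phi_v}{\partial_\xi\Phi_v},\qquad a_l:=a_l^0\circ\Psi,\\
Y:=\Phi_*e,\qquad S_l:=\Phi_*(\sigma_l,-a_l^0),\qquad H:=\sum_la_lS_l .
\end{gather*}
The field $Y$ is divergence free. By the choice of $a_l^0$, the fields $S_l$ and $H$ are horizontal. Each $S_l$ is the product of $\sigma_l\circ\Psi$ and a matrix depending smoothly on $D\Phi\circ\Psi$. So \eqref{sigma} gives
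\begin{equation}\label{S}
|D_x^iS_l|\le C\quad(i\le2),\qquad|D_x^i(S_l-\td S_l)|\le C\Delta\quad(i\le1).
\end{equation}
We also have
\begin{equation}\label{YH}
\|Y-e\|_{W^{1,\infty}}+\|a_l\|_{W^{1,\infty}}+\|H\|_{W^{1,\infty}}\le C\tau,\qquad|Y-\td Y|+|H-\td H|\le C\Delta .
\end{equation}
To see that $a_l$ and $H$ are Lipschitz in $\xi$, note that they contain the factor $D_x\Phi_v\circ\Psi=O(\tau w)$. They are therefore continuous and zero for $\xi\in Z$. For $\xi\notin Z$ their gradients are $O(\tau)$, because $|\partial_\xi(\sigma\circ\Psi)|\le C/w$.

\step2{The transformed equation.}
For the rest of the proof, $g$ and $G$ stand for $g\circ\Psi$ and $G\circ\Psi$, and $\nu,m$ for the images of these measures under $\Phi$. Set $\Gamma_l:=G_l+a_l$. Since $\Phi$ preserves volume, $\dv\Phi_*W=(\dv W)\circ\Psi$ whenever $W$ and its distributional divergence are bounded. In the original variables we have $\partial_\xi g=-\nu$ and \eqref{chain}, and $a_l^0$ is Lipschitz. Therefore, for $\psi\in C_c^1$,
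\begin{equation}\label{ibp}
\int g\,\dv(\psi Y)\,dX=\int\psi\,d\nu,\qquad\int g\,\dv_x(\psi S_l)\,dX=-\int\psi\,\Gamma_l\,d\nu .
\end{equation}
The first identity holds for all $r$. The second holds for a.e.\ $r$, and extends to $\psi$ which are only Borel in $\xi$, as explained after Definition \ref{def}. Replacing $g$ by $1-g$ reverses both signs.

By \eqref{chain}, the first term on the right of \eqref{sol} equals, in the original variables, $-\sum_l\int G_l\,\sigma_l\cdot D_x\vp_r\,d\nu$. Now $\Phi_*(\sigma_l,0)=S_l+a_lY$ and $|G|^2+a\cdot G=|\Gamma|^2-a\cdot\Gamma$. So \eqref{sol} becomes
\begin{equation}\label{new}
\begin{split}
\frac d{dr}\int g\vp\,dX={}&-\int\Big(\sum_l\Gamma_lS_l-H\Big)\cdot D_x\vp\,d\nu\\
&-\int Y\cdot D\vp\,\big((|\Gamma|^2-a\cdot\Gamma)\,d\nu+dm\big).
\end{split}
\end{equation}

\step3{Doubling of variables.}
Objects with a tilde are evaluated at $\td X$, those without at $X$, and $k$ and its derivatives at $X-\td X$. Let
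\[
\vp(X,r):=\int k\,(1-\td g)\,d\td X,\qquad\td\vp(\td X,r):=\int k\,g\,dX .
\]
Then $dI/dr$ is the right hand side of \eqref{new} with this $\vp$, minus the corresponding expression for $\td u$ with $\td\vp$. For a tensor product in place of $k$, this is the product rule for continuous functions of bounded variation. The right hand side of \eqref{new} pairs $D\vp$ with a finite measure, so the formula extends by density to compactly supported $C^1$ kernels. Cutoffs in $\xi$ and $\td\xi$ are then removed by dominated convergence. The same remark on cutoffs applies whenever \eqref{ibp} is used below.

Let $c(X,\td X):=Y_v/\td Y_v>0$, so that $Y-c\td Y$ is horizontal. By \eqref{YH},
\begin{equation}\label{c}
|c-1|+|Y-c\td Y|+|cH-\td H|\le C\big(\tau|X-\td X|+\Delta\big),\qquad|Dc|\le C\tau .
\end{equation}
The first identity in \eqref{ibp}, applied to $1-\td g$ and $\psi=ck$, yields
\[
Y\cdot D\vp-\int ck\,d\td\nu=\int(1-\td g)\big[(Y-c\td Y)\cdot D_xk+k\,\td Y\cdot D_{\td X}c\big]\,d\td X=O(\tau_*),
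\]
where we used \eqref{kernel} and \eqref{c}. In the same way, $\td Y\cdot D\td\vp=-\int c^{-1}k\,d\nu+O(\tau_*)$. The principal parts of the terms containing $m$ and $\td m$ are thus nonpositive. Since $\big||\Gamma|^2-a\cdot\Gamma\big|\le2|G|^2+C$, we obtain for $r\in[s,t]$
\begin{equation}\label{split}
I(r)\le I(s)+\int_s^r\big(I^{hyp}+I^{par}\big)\,dr'+C\tau_*\mu(s,t),
\end{equation}
where
\begin{align*}
I^{hyp}&:=\int H\cdot D_x\vp\,d\nu-\int\td H\cdot D_{\td x}\td\vp\,d\td\nu+\iint k\,\big(c\,a\cdot\Gamma+c^{-1}\td a\cdot\td\Gamma\big)\,d\nu d\td\nu,\\
I^{par}&:=\sum_l\Big(-\int\Gamma_lS_l\cdot D_x\vp\,d\nu+\int\td\Gamma_l\td S_l\cdot D_{\td x}\td\vp\,d\td\nu-\iint k\,\big(c\Gamma_l^2+c^{-1}\td\Gamma_l^2\big)\,d\nu d\td\nu\Big).
\end{align*}

\step4{The hyperbolic terms.}
Fix $\td X$. The second identity in \eqref{ibp}, with $\psi=cka_l$, gives
\[
\int ck\,a\cdot\Gamma\,d\nu-\td H\cdot D_{\td x}\td\vp=\int g\big[(\td H-cH)\cdot D_xk-k\dv_x(cH)\big]\,dX .
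\]
Similarly, for fixed $X$,
\[
\int c^{-1}k\,\td a\cdot\td\Gamma\,d\td\nu+H\cdot D_x\vp=\int(1-\td g)\big[(H-c^{-1}\td H)\cdot D_xk+k\dv_{\td x}(c^{-1}\td H)\big]\,d\td X .
\]
Both expressions are $O(\tau_*)$ by \eqref{kernel}, \eqref{YH} and \eqref{c}. As $\nu$ and $\td\nu$ have mass one, $|I^{hyp}|\le C\tau_*$.

\step5{The parabolic terms.}
We use $c\Gamma_l^2+c^{-1}\td\Gamma_l^2\ge2\Gamma_l\td\Gamma_l$, and then apply \eqref{ibp} in each variable. This gives $I^{par}\le\sum_l\iint g(1-\td g)\mathcal L_l$, where, omitting the index $l$,
\begin{align*}
\mathcal L={}&(S-\td S)\otimes(S-\td S):D_x^2k+2(\dv_xS)(\dv_{\td x}\td S)\,k\\
&+\big[\dv_x(S\otimes S)-\dv_{\td x}(\td S\otimes\td S)+2S\dv_{\td x}\td S-2\td S\dv_xS\big]\cdot D_xk .
\end{align*}
The square bracket is bounded by a multiple of $|S-\td S|+|D_xS-D_{\td x}\td S|$. By \eqref{S}, this sum is at most $C(|x-\td x|+\Delta)+\Theta$, where
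\[
\Theta:=\sum_l\big(|S_l(x,\xi)-S_l(x,\td\xi)|+|D_xS_l(x,\xi)-D_xS_l(x,\td\xi)|\big).
\]
From \eqref{kernel} and $\Delta\le\ve$ we conclude that
\begin{equation}\label{par}
I^{par}\le CI+C\iint k\,g(1-\td g)\frac{\Theta^2}{(\ve+|X-\td X|)^2}\,dXd\td X .
\end{equation}

\step6{Conclusion.}
In case (b), $\sigma\in C_b^2$. Hence $\Theta\le C|\xi-\td\xi|$ and $I^{par}\le CI$.

In case (a), let $\delta\to0$ with $\ve$ fixed. The part of the last integral in \eqref{par} where $|\xi|\le R$ tends to zero, by continuity of translations in $L^2_{loc}$. The rest is at most $C\ve^{-2}\int\big((|u|-R+2)_++(|\td u|-R+2)_+\big)dx$, which is small for large $R$. So this integral tends to zero, boundedly in $r$. Also $I(r)$ converges boundedly to the functional in the statement.

In both cases \eqref{short} follows from \eqref{split} and Gronwall's inequality.
\end{proof}

\subsection*{The proof of Theorem \ref{thm:stab}}
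We return to the original meaning of $g$. For $\gamma:\Omega\to[0,1]$ with $\gamma-\one_{\{\xi<0\}}\in L^1$, set $\mathcal E(\gamma):=\int\gamma(1-\gamma)\,dX$. This functional is $1$-Lipschitz for the $L^1$ distance and invariant under measure preserving changes of variables. By Jensen's inequality it does not decrease under convolution with a probability measure. Moreover, with $\bar g:=\frac12(g+\td g)$,
\begin{equation}\label{E}
\mathcal E(P_\ve\gamma)=\int\gamma\,P_{2\ve}(1-\gamma)\,dX,\qquad\mathcal E(\bar g)=\frac14\|u-\td u\|_1 .
\end{equation}
Fix $t\in(0,T]$, and let
\[
t_i:=it/n,\qquad\ve_i:=n^{-2-4i},\qquad J_i:=\mathcal E\big(P_{\ve_i}\bar g(t_i)\big),\qquad\Delta:=\dist(z,\td z)\le\ve_n/n .
\]

\step1{One interval.}
Let $\Psi:=\phi_{t_{i+1},t_i}$, $\td\Psi:=\td\phi_{t_{i+1},t_i}$ and $\hat g:=\frac12\big(g(t_i)\circ\Psi+\td g(t_i)\circ\td\Psi\big)$. Apply Lemma \ref{lem:short}(a) with $\ve=\ve_{i+1}$ to the four ordered pairs formed from $u$ and $\td u$, and average. By \eqref{E},
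\begin{equation}\label{one}
J_{i+1}\le e^{CT/n}\Big(\mathcal E(P_{\ve_{i+1}}\hat g)+C(\tau+1/n)\,\mu(t_i,t_{i+1})\Big).
\end{equation}

\step2{Resetting the coordinates.}
We claim that
\begin{equation}\label{reset}
\mathcal E(P_{\ve_{i+1}}\hat g)\le J_i+Cn^{-2}.
\end{equation}
We omit the time $t_i$. Let $\gamma:=(P_{\ve_{i+1}}\hat g)\circ\Psi^{-1}$, so that
\[
\gamma=\frac12\int\big(g\circ T_y+\td g\circ\td T_y\big)\,p_{\ve_{i+1}}(y)\,dy,
\]
where $T_yX:=\Psi(\Psi^{-1}X+(y,0))$ and $\td T_yX:=\td\Psi(\Psi^{-1}X+(y,0))$. These maps preserve measure, and they move points of $\Omega$ by at most $d(y):=C(\min(|y|,1)+\Delta)$.

Let $Q$ be convolution with $p_{\ve_i}(x)\varrho_{\ve_i}(\xi)$. The gradient of this kernel has $L^1$ norm at most $C/\ve_i$. Write $g=\chi+\one_{\{\xi<0\}}$, so that $\|\chi\|_1=\|u\|_1$. Transferring $T_y$ to the kernel in the term containing $\chi$, we find
\[
\|Q(g\circ T_y-g)\|_1\le C\|u\|_1\min\big(1,d(y)/\ve_i\big)+2d(y)\le C\min\big(1,d(y)/\ve_i\big).
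\]
The same holds for $\td g$. Integration in $y$ gives
\[
\|Q(\gamma-\bar g)\|_1\le C\big((\ve_{i+1}/\ve_i)^{1/2}+\Delta/\ve_i\big)\le Cn^{-2}.
\]
Since $\bar g$ is monotone in $\xi$, we also have $\|Q\bar g-P_{\ve_i}\bar g\|_1\le\ve_i\le n^{-2}$. As $\mathcal E(P_{\ve_{i+1}}\hat g)=\mathcal E(\gamma)\le\mathcal E(Q\gamma)$, the claim follows.

\step3{Iteration.}
From \eqref{one} and \eqref{reset} we get $J_n\le C(J_0+\tau+1/n)$. The kernel $p_{\ve_0}$ has mass at most $C/n$ in $\{|y|>1/n\}$, and so
\[
J_0\le\mathcal E(\bar g(0))+\|P_{\ve_0}\bar g(0)-\bar g(0)\|_1\le C\big(\|u_0-\td u_0\|_1+\omega(u_0,1/n)+1/n\big).
\]
Since $J_n\ge\frac14\|u(t)-\td u(t)\|_1$, this proves \eqref{stab} for $y=0$.

For the pair $(u,u)$ we have, by \eqref{E} and \eqref{avg},
\[
J_n=\frac12\int\|u(\cdot+y,t)-u(t)\|_1\,p_{2\ve_n}(y)\,dy\ge c\,\omega(u(t),\ve_n).
\]
The case $y\ne0$ follows by the triangle inequality. Uniqueness follows by letting $n\to\infty$. \qed

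\section{The existence of pathwise entropy solutions}\label{sec:ex}

\subsection*{The proof of Theorem \ref{thm:ex}}
\leavevmode

\step1{The approximate problem.}
Let $z$ and $u_0$ be smooth. Mollify $\sigma$ in $(x,\xi)$ at scale $\delta$, append the $N$ columns of $\sqrt\delta\,\mathrm{Id}$, and call the result $\sigma^\delta$. It satisfies \eqref{A} uniformly in $\delta$. Indeed, where $w\ge2\delta$ the $\xi$-derivatives may be placed on $\sigma$, and where $w<2\delta$ on the mollifier.

With $\sigma^\delta$ in place of $\sigma$, problem \eqref{eq} is uniformly parabolic and has a smooth solution \cite[Chapter V]{LSU}. These solutions conserve mass and satisfy the $L^1$ comparison inequality. By \eqref{kin} they are pathwise entropy solutions, with $G=(\sigma^\delta)^TDu$ and $m=0$.

\step2{The energy estimate.}
Let $[s,t]$ be an interval with $\tau_z(t-s)\le\tau_0$, and let $\Xi_r:=(\phi_{r,t})_v$ for $r\in[s,t]$. Then $|\Xi_r-\xi|\le1$ and $\frac12\le\partial_\xi\Xi_r\le\frac32$. Set
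\[
E(r):=\int\Xi_r\,\big(g-\one_{\{\Xi_r<0\}}\big)\,dX ,
\]
so that $1+E(r)$ is comparable to $1+\|u(r)\|_2^2$. Use \eqref{sol} with $\vp(\Xi_r)$, where $\vp(\xi)=\xi$ on a large interval, and note that $\int\vp(\Xi_r)\one_{\{\Xi_r<0\}}dX$ is constant. This gives
\[
\frac{dE}{dr}=-\int\big(G\cdot(\sigma^\delta)^TD_x\Xi_r+|G|^2\partial_\xi\Xi_r\big)\,d\nu_r\le C-\frac14\int|G|^2dx .
\]
Iterating over $n_0$ intervals proves \eqref{energy} for the approximations, whenever $\tau_z(T/n_0)\le\tau_0$.

\step3{Closedness.}
Suppose that solutions $u^j$ converge to $u$ in $C([0,T];L^1)$, that their signals converge, and that the masses of $q^j$ are bounded. Suppose also that $\sigma^j$ and $D_x\sigma^j$ converge boundedly a.e. Along a subsequence, $G^j\rightharpoonup G$ in $L^2$ and $q^j\to q$ vaguely. Then \eqref{sol} and the time-integrated form of \eqref{chain} pass to the limit.

For $0\le\psi\in C_c(\Omega\times(0,T))$ we have $\psi(x,u^j,t)^{1/2}G^j\rightharpoonup\psi(x,u,t)^{1/2}G$ in $L^2$. Hence $q\ge|G|^2\nu_tdt$, and $u$ is a solution. The components of $G$ which belong to vanishing columns of the limit matrix can be discarded by adding their contribution to $m$.

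\step4{The limits.}
For fixed smooth $z$ and $u_0$, Theorem \ref{thm:stab} applied to the pair $(u^\delta,u^\delta)$ gives a spatial modulus of continuity in $L^1$ which is uniform in $t$ and $\delta$. By the equation and Step 2, $\partial_tu^\delta$ is bounded in $L^2(0,T;H^{-1})$. So $(u^\delta)$ is precompact in $C([0,T];L^1)$. By Step 3 and uniqueness, it converges to a solution.

For a general signal and $u_0\in L^2$, take smooth paths $z^j\to z$ and mollifications $u_0^j$ of $u_0$. We have $\tau_{z^j}\le\tau_z+\dist(z,z^j)$ and $\omega(u_0^j,\cdot)\le\omega(u_0,\cdot)$. Thus \eqref{energy} holds uniformly for large $j$, and by \eqref{stab} the solutions form a Cauchy sequence in $C([0,T];L^1)$. Step 3 applies again. Conservation of mass, \eqref{energy} and the comparison inequality pass to both limits. \qed

\subsection*{The proof of Corollary \ref{cor:local}}
If $|u|\le R$, then $g$ is independent of $x$ for $|\xi|>R$. So Definition \ref{def} is unchanged when $\sigma$ is multiplied by $\chi(\xi/R)$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. Uniqueness follows. For existence it suffices to bound the solutions of the truncated problems independently of $R$. Constants in $Z$ are solutions, so comparison settles the first case.

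In the second case, the approximations in Step 1 satisfy $|A|+|D_xA|+w|\partial_\xi A|\le C(1+|\xi|)$, uniformly in $\delta$ and $R\ge1$. With $\Xi_r$ as in Step 2, the function $W(x,r):=\Xi_r(x,u(x,r))$ solves
\[
\partial_rW+\sum_k\dot z^k\,\partial_\xi F^k\cdot DW=\partial_\xi\Xi_r\,\dv(ADu).
\]
At a spatial maximum of $W$ we have $D^2u\le C\,\mathrm{Id}$ and, by \eqref{tilt}, $|Du|\le Cw(u)$. The right hand side is then at most $C(1+|W|)$. Minima are treated in the same way. Gronwall's inequality on each of the $n_0$ intervals gives $\|u\|_\infty\le C(1+\|u_0\|_\infty)$. \qed

\section{Brownian noise -- the proof of Theorem \ref{thm:BM}}\label{sec:BM}

We estimate a nonlocal version of the perimeter of the subgraph of $u$ in $\Omega$. The motivation comes from the transport-collapse picture of Brenier \cite{Br}: vertical rearrangement does not increase the perimeter, and transport by a Brownian flow increases its mean at a bounded rate.

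For $0<\ve\le1$ and $v,\td v\in L^1(\TT^N)$ let
\begin{align*}
I_\ve(v,\td v)&:=\iint k_\ve(X-\td X)\one_{\{\xi<v(x)\}}\one_{\{\td\xi\ge\td v(\td x)\}}\,dXd\td X\\
&\phantom{:}=\int k_\ve(y,r)\,\big\|(v(\cdot+y)-\td v-r)_+\big\|_1\,dydr>0 .
\end{align*}
Clearly $I_\ve(v,v)\le C\ve(1+\TV(v))$. Jensen's inequality in $r$ and \eqref{avg} give
\begin{equation}\label{Ieps}
\omega(v,\ve)\le CI_\ve(v,v),\qquad\|(v-\td v)_+\|_1\le I_\ve(v,\td v)+C\ve\TV(v).
\end{equation}

Throughout this section $h=2^{-n}T\le\ve^2$ and $t_i:=ih$. The function $\td u$ is either $u$ or $u^h$, and $\td\phi$ is its flow.

\begin{lem}\label{lem:two}
Let $\phi=\phi_{t_i,t_{i+1}}$ and $\td\phi=\td\phi_{t_i,t_{i+1}}$. For every $p\in\R$ there is $C_p$, independent of $X,\td X,i,h,\ve$, such that
\[
\Lambda(X,\td X):=\frac{k_\ve(\phi X-\td\phi\td X)}{k_\ve(X-\td X)}\quad\text{satisfies}\quad\E\Lambda^p\le1+C_ph .
\]
\end{lem}

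\begin{proof}
Let $W:=X-\td X$ and $\rho:=\ve+|W|$. Write $\phi X-\td\phi\td X=W+D$, where $D=D_1+D_2$,
\[
D_1:=\phi X-\phi\td X-W,\qquad D_2:=\phi\td X-\td\phi\td X .
\]
The It\^o form of the characteristic equation has Lipschitz coefficients. The standard two-point estimates \cite[Section 4.5]{Ku} therefore give, for $1\le r<\infty$ and $s\in\R$,
\[
\|D_1\|_{L^r}\le C_r\sqrt h\,|W|,\qquad|\E D_1|\le Ch|W|,\qquad\E(\ve+|W+D_1|)^s\le C_s\rho^s .
\]

If $\td u=u$, then $D_2=0$. If $\td u=u^h$, consider the second order stochastic Taylor expansions of $\phi\td X$ and $\td\phi\td X$. Their remainders are $O(h^{3/2})$ in $L^r$. They differ only in that the iterated Stratonovich integrals are replaced by halves of products of increments, which have the same means. So $\|D_2\|_{L^r}\le C_rh$ and $|\E D_2|\le Ch^{3/2}$.

Since $\sqrt h\le\ve$, we have in both cases
\[
\|D\|_{L^r}\le C_r\sqrt h\,\rho,\qquad|\E D|\le Ch\rho .
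\]
The ratio $(\ve+|W+D|)/(\ve+|W+D_1|)$ and its inverse are at most $1+|D_2|/\ve$. Hence all positive and negative moments of $\Lambda$ are bounded.

Let $\mathcal R:=\Lambda^p-1-p\,\nabla\log k_\ve(W)\cdot D$, and note that $|\nabla^j\log k_\ve(X)|\le C(\ve+|X|)^{-j}$ for $j=1,2$. On $\{|D|\le\rho/2\}$, Taylor's formula gives $|\mathcal R|\le C|D|^2/\rho^2$. The complementary event has probability $O(h^2)$, and $\mathcal R$ is bounded in $L^2$. Thus $\E|\mathcal R|\le Ch$, which proves the lemma.
\end{proof}

\step1{A discrete Gronwall inequality.}
Fix $\alpha\in(1/3,1/2)$. Almost surely, $\beta$ and the $\beta^h$ form a bounded set of $\alpha$-H\"older rough paths \cite[Chapter 13]{FV}. By \eqref{rp} and \eqref{energy}, there is a finite random variable $K$, independent of $h$, such that $\mu(0,T)\le K$ and, on each $[t_i,t_{i+1}]$, we may take $\tau=\Delta=Kh^\alpha$ in Lemma \ref{lem:short}.

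Let $I_i:=I_\ve(u(t_i),\td u(t_i))$. Let $R_i$ be the mean of $\Lambda$ with respect to the probability measure
\[
I_i^{-1}\,k_\ve(X-\td X)\,g(X,t_i)\big(1-\td g(\td X,t_i)\big)\,dXd\td X .
\]
On the event $\{Kh^\alpha\le\min(\tau_0,\ve)\}$, Lemma \ref{lem:short}(b) reads
\begin{equation}\label{rec}
I_{i+1}\le e^{Ch}(R_iI_i+e_i),\qquad\sum_ie_i\le CK^2h^\alpha/\ve .
\end{equation}

By Theorem \ref{thm:stab}, the probability measure above is a measurable function of $\beta|_{[0,t_i]}$, while $\Lambda$ is independent of $\beta|_{[0,t_i]}$. Let $(\mathcal F_t)$ be the completed Brownian filtration. For $|p|\ge1$, Jensen's inequality and Lemma \ref{lem:two} give $\E[R_i^p\,|\,\mathcal F_{t_i}]\le1+C_ph$. So, with $\Pi_i:=\prod_{j<i}R_j$, the sequence $e^{-C_pt_i}\Pi_i^p$ is a supermartingale. By the maximal inequality, all moments of
\[
\Pi^*:=\max_i\max(\Pi_i,\Pi_i^{-1})
\]
are bounded uniformly in $h$ and $\ve$. Dividing \eqref{rec} by $\Pi_{i+1}$ and iterating, we obtain on the same event
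\begin{equation}\label{max}
\max_iI_i\le C\Pi^*\,\ve\big(1+\TV(u_0)\big)+C(\Pi^*)^2K^2h^\alpha/\ve .
\end{equation}

\step2{The $BV$ estimate.}
Take $\td u=u$ and let $h\to0$ with $\ve$ fixed. The last term in \eqref{max} tends to zero in probability, and the left hand side tends to $\sup_tI_\ve(u(t),u(t))$. Fatou's lemma yields
\[
\E\sup_tI_\ve(u(t),u(t))^p\le C_p\,\ve^p\big(1+\TV(u_0)\big)^p .
\]
Since $\TV(v)\le C\liminf_{\ve\to0}\omega(v,\ve)/\ve$, estimate \eqref{BV} follows from \eqref{Ieps} and a second use of Fatou's lemma.

\step3{The rate of convergence.}
Take $\td u=u^h$ and $\ve=h^{1/4}$. For each $\kappa>0$, the Borel--Cantelli lemma gives $\Pi^*=O(h^{-\kappa})$ almost surely. As $\alpha<1/2$ is arbitrary, \eqref{max} gives $\max_iI_i=O(h^\gamma)$ for every $\gamma<1/4$.

For $t\in(t_i,t_{i+1})$, apply Lemma \ref{lem:short} on $[t_i,t]$. For small $h$, both flows move points by at most $\ve$ on this interval, so they change $k_\ve$ by a bounded factor. Hence $\sup_tI_\ve(u(t),u^h(t))=O(h^\gamma)$. By conservation of mass, $\|u-u^h\|_1=2\|(u-u^h)_+\|_1$, and \eqref{WZ} follows from \eqref{Ieps} and \eqref{BV}. \qed

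\section{Loss of regularity -- the proofs of Theorems \ref{thm:noBV} and \ref{thm:noHolder}}\label{sec:counter}

Both examples use a shock which runs into a layered background. A small corrugation of the shock is carried sideways by the noise, at a rate which depends on the layer being crossed. If the layers match the signs of the increments of $z$, the corrugation travels a distance comparable to the variation of $z$. A similar growth of the domain of dependence was found by Gassiat \cite{Ga} for a nonconvex Hamilton--Jacobi equation. The $x$-dependence of the flux then converts this displacement into small scales.

\subsection*{An explicit solution}
Fix a smooth nonincreasing function $\kappa$ with $\kappa=2$ on $(-\infty,0]$, $\kappa=0$ on $[1,\infty)$ and $\int_0^1\kappa=1$. Let $f(\xi):=\int_\xi^\infty\kappa$. Then $f$ is convex, $f(0)=1$, and $f=0$ on $[1,\infty)$. Let $b$ be a smooth divergence free field on $\TT^d$ with flow $\psi_s$, and consider
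\begin{equation}\label{model}
dv+\partial_{x_1}f(v)\circ d\zeta+\dv_y\big(f(v)b(y)\big)\circ dz=0,\qquad(x_1,y)\in\TT\times\TT^d .
\end{equation}
The characteristics are
\[
\phi_{s,t}(x_1,y,\xi)=\big(x_1-\kappa(\xi)(\zeta_t-\zeta_s),\ \psi_{-\kappa(\xi)(z_t-z_s)}(y),\ \xi\big).
\]
So every continuous pair $(\zeta,z)$ is a signal, and by Theorem \ref{thm:stab} the solution depends continuously on it in the uniform norm. The notion of solution is invariant under increasing homeomorphisms of time. Testing with $\vp=\xi$, after a cutoff, shows that the mass of $q$ is at most $\frac12\|v_0\|_2^2$.

Fix $n\ge1$ and $U_1,\dots,U_n\in\{1,2\}$, and let $U_{n+1}:=1$ and $\ell:=1/(400n)$. Place adjacent intervals of lengths $24\ell/U_1,\dots,24\ell/U_{n+1}$ from right to left, with centers $0=c_1>c_2>\dots>c_{n+1}$. They lie in $\{|x_1|\le1/8\}$. Let $U(x_1)$ equal $U_i$ on the $i$-th interval and $1$ elsewhere. For smooth $\eta:\TT^d\to[-\ell,\ell]$ define
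\[
v_0[\eta](x_1,y):=U(x_1)\,\one_{\{-1/2<x_1<\eta(y)/U_1\}},\qquad x_1\in(-1/2,1/2).
\]
We drive \eqref{model} by a path which consists of $n$ cycles. The $i$-th cycle has three phases:
\begin{enumerate}
\item[(1)] $\zeta$ decreases linearly by $\ell$, and $z$ is constant;
\item[(2)] $\zeta$ is constant, and $z$ moves continuously, with total increment $d_i$;
\item[(3)] $\zeta$ increases linearly by $25\ell$, and $z$ is constant.
\end{enumerate}

\begin{lem}\label{lem:explicit}
Assume that $\operatorname{osc}(z)\,\|b\cdot D\eta\|_\infty\le\ell$. After the $n$ cycles, the solution with datum $v_0[\eta]$ is independent of $y$ and $\eta$ for $|x_1|\ge1/4$. For $|x_1|<1/4$ it equals $U(x_1)\one_{\{x_1<c_{n+1}+\eta_n(y)\}}$, where
\begin{equation}\label{etan}
\eta_n(y)=\E\,\eta(\psi_\Sigma(y)),\qquad\Sigma:=\sum_{i=1}^nd_i\,\kappa(\xi_i),
\end{equation}
and the $\xi_i$ are independent and uniformly distributed on $(0,U_i)$.
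\end{lem}

Note that $\E\kappa(\xi_i)=1/U_i$.

\begin{proof}
We exhibit a function which, in phases (1) and (3), is for each $y$ a Kruzhkov solution in $x_1$, and whose subgraph is transported by the characteristics in phase (2). Such a function satisfies Definition \ref{def}.

The total variation of $\zeta$ is $26n\ell$ and $|f'|\le2$. So the waves issued from $x_1=\pm1/2$ remain in $\{|x_1|>1/3\}$. They do not depend on $y$ and are unaffected by phase (2). Jumps between the values $1$ and $2$ are stationary. It remains to follow the front.

Suppose that at the start of cycle $i$ the solution in $\{|x_1|<1/4\}$ is
\[
U(x_1)\one_{\{x_1<c_i+\eta_{i-1}(y)/U_i\}},
\]
where $\eta_{i-1}$ is an average of functions $\eta\circ\psi_s$, and $\eta_0=\eta$. Then $|\eta_{i-1}|\le\ell$ and $\|b\cdot D\eta_{i-1}\|_\infty\le\|b\cdot D\eta\|_\infty$.

In phase (1) the jump opens into a rarefaction, and the level $\xi\in(0,U_i)$ moves to the right by $\ell\kappa(\xi)$. In phase (2), after an increment $d$ of $z$, transport places this level at
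\[
X_d(\xi,y):=c_i+U_i^{-1}\eta_{i-1}\big(\psi_{d\kappa(\xi)}(y)\big)+\ell\kappa(\xi).
\]
By assumption, the middle term is $\ell$-Lipschitz as a function of $\kappa(\xi)$. So $X_d$ is nonincreasing in $\xi$, and the transported set is still a subgraph.

Now let $\zeta$ increase by $\theta\le2\ell$. The waves stay in $\{|x_1-c_i|\le5\ell\}$, where $U=U_i$. We may therefore compute as if the datum were nonincreasing on $\R$, with limits $U_i$ and $0$. Its primitive is then convex, and Hopf's formula \cite{BE} gives
\[
\int_{x_1}^\infty v\,dx_1'=\max_{0\le r\le U_i}\int_0^r\big(X_{d_i}(\xi,y)-\theta\kappa(\xi)-x_1\big)\,d\xi .
\]
For $\theta=2\ell$ the integrand is nondecreasing in $\xi$, by the same Lipschitz bound. The maximum is thus attained at $r=0$ or $r=U_i$. This means that the solution is a single shock, located at $c_i+(\eta_i(y)-\ell)/U_i$, where
\[
\eta_i:=\frac1{U_i}\int_0^{U_i}\eta_{i-1}\circ\psi_{d_i\kappa(\xi)}\,d\xi .
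\]

During the remaining increase of $\zeta$ by $23\ell$, this admissible shock moves to the left with speed $1/U$. Equivalently, the value of $\int_0^{x_1}U$ at the shock decreases at unit rate. Since $\int_{c_{i+1}}^{c_i}U=24\ell$, the shock ends at $c_{i+1}+\eta_i(y)/U_{i+1}$. Induction gives \eqref{etan}.
\end{proof}

\subsection*{The proof of Theorem \ref{thm:noBV}}
We first use Lemma \ref{lem:explicit} with $d=1$ and $b=1$, writing $\vartheta\in\TT$ for $y$.

\begin{lem}\label{lem:move}
Let $z\in C([0,T])$ have unbounded variation, and let $0<\delta\le1/8$. There are a polynomial $\zeta$ with rational coefficients and distinct $v_0,\td v_0\in BV(\TT^2;[0,2])$, equal for $|\vartheta|>\delta$, such that the corresponding solutions of \eqref{model} satisfy
\begin{equation}\label{move}
\int|\sin2\pi\vartheta|\,|\td v(T)-v(T)|\,dx_1d\vartheta\ge\frac14\|\td v_0-v_0\|_1 .
\end{equation}
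\end{lem}

\begin{proof}
Choose a partition $0=s_0<\dots<s_n=T$ such that the increments $d_i:=z(s_i)-z(s_{i-1})$ are all small and $\sum|d_i|>2$. The argument of $\E\exp(4\pi\mathrm i\,d_i\kappa(\xi_i))$ is $4\pi d_i/U_i+O(d_i^2)$. Changing $U_i$ thus changes this argument by an amount between $\pi|d_i|$ and $3\pi|d_i|$. Start from the $U_i$ which minimize all these arguments, and change them one at a time. The sum of the arguments increases by more than $2\pi$, in steps smaller than $\pi$. So for some choice of the $U_i$ we have $\E\cos4\pi\Sigma\le0$.

Let $\eta\ge0$ be smooth, even, nonzero, supported in $[-\delta,\delta]$, and small enough for Lemma \ref{lem:explicit}. Then
\[
\int\eta_n\cos4\pi\vartheta\,d\vartheta=\E[\cos4\pi\Sigma]\int\eta\cos4\pi\vartheta\,d\vartheta\le0,
\]
and hence $\int\eta_n|\sin2\pi\vartheta|\ge\int\eta_n\sin^22\pi\vartheta\ge\frac12\int\eta$. Take $v_0:=v_0[0]$ and $\td v_0:=v_0[\eta]$, so that $\|\td v_0-v_0\|_1=\int\eta$.

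Let $\theta:[0,T]\to[0,T]$ be continuous, nondecreasing and onto, with one interval of constancy at each value $s_0,\dots,s_n$. Let $\hat\zeta$ carry out phases (1) and (3) on these intervals. By Lemma \ref{lem:explicit}, \eqref{move} holds for the signal $(\hat\zeta,z\circ\theta)$ with $1/2$ in place of $1/4$. By continuity it holds with $1/3$ for $(\hat\zeta,z\circ\theta')$, where $\theta'$ is an increasing homeomorphism close to $\theta$. After a change of time, it holds with $1/3$ for $(\hat\zeta\circ\theta'^{-1},z)$. It remains to approximate $\hat\zeta\circ\theta'^{-1}$ uniformly by a rational polynomial.
\end{proof}

We now prove that (a) implies (b). It is enough to take $N=3$, since further variables can be added trivially. As in other constructions of loss of regularity, such as \cite{ACM}, we add up disjoint blocks.

\step1{The fluxes.}
Write $x=(x_1,x')$ with $x'\in\TT^2$. Choose disjoint discs in $\TT^2$ with centers $o_i$ and radii $r_i\le1$, where $\sum r_i<\infty$. In the $i$-th disc introduce elliptic coordinates
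\[
x'=o_i+\rho\,\big(\cos2\pi\vartheta,\ 2^{-i}\sin2\pi\vartheta\big),\qquad0<\rho<r_i .
\]
The area element is a constant multiple of $\rho\,d\rho d\vartheta$. The surface element of $\{\rho=\text{const}\}\subset\TT^3$ is
\begin{equation}\label{surf}
2\pi\rho\,\big(\sin^22\pi\vartheta+4^{-i}\cos^22\pi\vartheta\big)^{1/2}dx_1d\vartheta .
\end{equation}

Let $\chi_i\in C_c^\infty(0,r_i)$ equal $1$ on $[r_i/3,2r_i/3]$. For $j\ge1$, let $\chi_{ij}\in C_c^\infty(r_i/3,2r_i/3)$ have disjoint supports, with $\chi_{ij}=1$ on an interval $J_{ij}$. Let $(\zeta_j)$ enumerate the rational polynomials, and define
\[
F^0:=f(u)\sum_{i,j}m_{ij}^{-1}\,\dot\zeta_j(t)\,\chi_{ij}(\rho)\,\partial_{x_1},\qquad
F^1:=f(u)\sum_i\lambda_i\,\chi_i(\rho)\,\partial_\vartheta .
\]
The terms with index $i$ are supported in the $i$-th disc. The integers $m_{ij}$ are so large, and the $\lambda_i>0$ so small, that both series converge in $C^\infty$. These fluxes satisfy \eqref{F}, are divergence free in $x$, and do not depend on $z$.

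The characteristics preserve $\rho$. On a surface $\{\rho=\text{const}\}$ with $\rho\in J_{ij}$, the equation for $u=v(m_{ij}x_1,\vartheta,t)$ is \eqref{model} with the signal $(\zeta_j,\lambda_iz)$. Consider a function which equals such solutions, with values in $[0,2]$, on countably many disjoint shells, and which vanishes elsewhere. Integrating \eqref{sol} in $\rho$ shows that it is a pathwise entropy solution of \eqref{eq}. Its measure $q$ is finite because the masses for \eqref{model} are at most $2$.

\step2{The datum.}
Let $z$ have unbounded variation. For each $i$ apply Lemma \ref{lem:move} to $\lambda_iz$, with $\delta=2^{-i-3}$. This gives an index $j$ and data $v_0,\td v_0$ with $w_i:=\|\td v_0-v_0\|_1\in(0,2]$. Choose an integer $K_i$ with $1\le K_ir_iw_i\le3$.

Take a short subinterval of $J_{ij}$ and divide it into $K_i+1$ intervals. On the corresponding shells let $u_0$ be alternately $v_0(m_{ij}x_1,\vartheta)$ and $\td v_0(m_{ij}x_1,\vartheta)$. Do this for every $i$, and set $u_0=0$ elsewhere.

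If the subinterval is short enough, the variation of $u_0$ inside the shells of block $i$ is at most $2^{-i}$. The two outer interfaces contribute at most $Cr_i$. On the support of $\td v_0-v_0$, the density in \eqref{surf} is at most $Cr_i2^{-i}$. So the $K_i$ inner interfaces contribute at most $CK_ir_iw_i2^{-i}\le C2^{-i}$. Hence $u_0\in BV\cap L^\infty$.

At time $T$, the solution is independent of $\rho$ in each shell. By \eqref{move} and \eqref{surf}, its jumps across the inner interfaces of block $i$ add up to at least
\[
K_i\cdot\frac{2\pi r_i}3\cdot\frac{w_i}4\ge\frac\pi6 .
\]
Summing over $i$ shows that $u(T)\notin BV$.

\step3{Paths of bounded variation.}
It remains to prove that (b) implies (a). For smooth $z$, the classical $BV$ estimate gives
\[
1+\TV(u(T))\le C\exp\Big(C\int_0^T(1+|\dot z|)\,dt\Big)\big(1+\TV(u_0)\big).
\]
This also follows from \eqref{Ieps} and \eqref{rec} with $\td u=u$, because in this case $R_i\le\exp\big(C\int_{t_i}^{t_{i+1}}(1+|\dot z|)\big)$. A continuous path of bounded variation is a uniform limit of smooth paths with no larger variation. We conclude by Theorem \ref{thm:stab} and lower semicontinuity. \qed

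\subsection*{The proof of Theorem \ref{thm:noHolder}}
Let $b$, $\eta^*$ and $c$ be as in Lemma \ref{lem:entropy} below, and write $x=(x_1,y,x_5)$ with $y\in\TT^3$. Again it is enough to take $N=5$. The first two fluxes are those of \eqref{model}. The other three are $u\,\partial_{y_k}$ for $k=1,2,3$, which generate the translations in $y$.

Let $R$ be one of the large integers given by the lemma, and let $e_R$ be the corresponding vector. Choose an even integer $n$ comparable to $R^{3/(1-\alpha)}$, and put $d:=4R/n$. Let
\[
(d_i,U_i):=(d,1)\ \text{ for even }i,\qquad(d_i,U_i):=(-d,2)\ \text{ for odd }i .
\]
Run the $n$ cycles on $[0,T/2]$, with all phases linear and of equal duration, and keep $(\zeta,z)$ constant afterwards. Then $\zeta$ is Lipschitz uniformly in $R$, and the $C^\alpha$ norm of $z$ is at most $Cdn^\alpha\le C$.

Take $\eta:=\ell\eta^*$, to which Lemma \ref{lem:explicit} applies for large $R$. The datum
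\[
u_0:=v_0[\eta](x_1,y)\,\one_{\{0<x_5<1/n\}}
\]
is bounded in $BV\cap L^\infty$, since $\TV(v_0[\eta])\le Cn$. In \eqref{etan} we have $\E\Sigma=nd/4=R$ and $\operatorname{Var}\Sigma\le4nd^2\to0$. Therefore
\[
\|\eta_n-\ell\,\eta^*\circ\psi_R\|_\infty\le\ell\,\|b\cdot D\eta^*\|_\infty\,\E|\Sigma-R|=o(\ell).
\]

In the first path, let the last three components vanish. In the second, let them vanish on $[0,T/2]$ and then move linearly to $-e_R$. The paths differ by $O(|e_R|)$ in $W^{1,\infty}$, and $\td u(T)$ is obtained from $u(T)$ by replacing $y$ with $y+e_R$. By Lemmas \ref{lem:explicit} and \ref{lem:entropy},
\[
\|u(T)-\td u(T)\|_1=\frac1n\|\eta_n(\cdot+e_R)-\eta_n\|_1\ge\frac{c\,\ell}{2n}\ge c'R^{-6/(1-\alpha)} .
\]
Since $cR\le\big|\log|e_R|\big|$, the theorem follows. \qed

\appendix
\section{Small scales from positive entropy}

Hu, Pesin and Talitskaya \cite{HPT} proved that every compact Riemannian manifold of dimension at least three carries a $C^\infty$ volume preserving flow whose time-one map is Bernoulli. In particular, there is a smooth divergence free field $b$ on $\TT^3$ such that $\psi_1$ has positive Kolmogorov--Sinai entropy $\mathsf h$. The following consequence is proved by a variant of the usual argument bounding entropy by expansion. We refer to \cite[Chapter 4]{Wa} for the entropy $\mathsf H$ of partitions.

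\begin{lem}\label{lem:entropy}
There are $c>0$ and a smooth $\eta^*:\TT^3\to[-1,1]$ such that, for infinitely many integers $R>0$, some $e_R\in\R^3$ with $|e_R|\le e^{-cR}$ satisfies
\[
\|\eta^*\circ\psi_R(\cdot+e_R)-\eta^*\circ\psi_R\|_1\ge c .
\]
\end{lem}

\begin{proof}
Fix $0<c_0<\mathsf h/3$. Suppose that the statement fails for each of the six functions $\cos2\pi y_k$ and $\sin2\pi y_k$. Then, as $R\to\infty$,
\[
\sup_{|y'|\le e^{-c_0R}}\int\dist\big(\psi_R(y+y'),\psi_R(y)\big)\,dy\to0 .
\]
Fix a partition $\mathcal P$ into dyadic cubes. Since $\psi_R$ preserves measure, the set of $y$ for which $\psi_R(y+y')$ and $\psi_R(y)$ lie in different cubes has measure $o(1)$, uniformly for $|y'|\le e^{-c_0R}$.

Let $\mathcal Q_R$ be the coarsest dyadic partition into cubes of diameter at most $e^{-c_0R}$. Choose one of its cubes at random, and two independent uniform points in it. They lie in different elements of $\psi_R^{-1}\mathcal P$ with probability $o(1)$. By Fano's inequality, $\mathsf H(\psi_R^{-1}\mathcal P\,|\,\mathcal Q_R)\to0$. As $\mathcal Q_R$ refines $\mathcal Q_j$ for $j\le R$,
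\[
\mathsf H\Big(\bigvee_{j=1}^R\psi_j^{-1}\mathcal P\Big)\le\mathsf H(\mathcal Q_R)+\sum_{j=1}^R\mathsf H\big(\psi_j^{-1}\mathcal P\,|\,\mathcal Q_j\big)\le3c_0R+o(R).
\]
Refining $\mathcal P$, we get $\mathsf h\le3c_0$, which is a contradiction.
\end{proof}

\end{document}
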